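\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Priv}{\mathit{Tr}^{\mathit{priv}}}
\newcommand{\Pub}{\mathit{Tr}^{\mathit{pub}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\cc}[1]{\textup{\textsf{#1}}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\parbox{.96\linewidth}{\textbf{#1:}\\ \textsc{Input}: #2\\ \textsc{Problem}: #3}}\par\medskip}

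\title{The Exact Border of Timed Opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A timed automaton (TA) is opaque if an attacker who sees actions and timestamps cannot tell that a private location was visited. Cassez proved this property undecidable. Andr\'e, D\'epernet and Lefaucheux recovered decidability for attackers who record at most $N$ events. We determine how much an attacker can record before decidability is lost. The answer depends on one parameter, the \emph{width} of an observation, which compares the order of its events with the order of the fractional parts of their timestamps. First, opacity on the observations of width at most $k$ is \cc{2EXPTIME}-complete for every $k\ge1$, with no bound on their length or duration. Second, opacity is undecidable on \emph{every} set of time sequences of unbounded width. Hence, when the attacker's sensor is described by a TA, opacity is decidable if and only if the recorded observations have bounded width. Third, we prove \cc{2EXPSPACE}-completeness for attackers who adaptively record $N$ entire time windows, and we close the open one-clock case of the $N$-event problem, which is \cc{coNEXPTIME}-complete.
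\end{abstract}

\section{Introduction}

Opacity expresses that a system keeps a secret: whatever an attacker observes of a secret execution could also have come from an innocent one. In a real-time system the observations include timestamps, and these may give away a secret that the actions alone would not. Timed automata~\cite{AD94} are the standard model for studying such leaks.

Opacity of TAs is undecidable when the attacker records all visible events~\cite{Cas09}. An actual sensor may be switched on only part of the time, and several limitations of this kind restore decidability. This paper characterizes the limitations that do.

\subsection{Related work}

Three lines of work obtain decidability for all TAs over dense time.

First, one can bound the number of recorded events. Andr\'e, D\'epernet and Lefaucheux~\cite{ADL26}, whose setting we adopt, prove that opacity is \cc{coNEXPTIME}-complete for an attacker who records $N$ events. These may be the first $N$ events, or events that follow times chosen statically or adaptively. All three cases reduce to inclusion between languages of words of bounded length. For one-clock TAs, they leave a gap between \cc{PSPACE} and \cc{coNEXPTIME}. D\'epernet and Lefaucheux~\cite{DL26} have since proved \cc{coNEXPTIME}-completeness for general TAs when only the execution time is observed.

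Second, one can bound time. Ouaknine, Rabinovich and Worrell~\cite{ORW09} prove that language inclusion over a bounded time interval is \cc{2EXPSPACE}-complete, and time-bounded opacity is shown decidable in~\cite{AEYM21}.

Third, one can reduce the precision of timestamps~\cite{DQY25,ADL26b}. Our attackers always see exact timestamps.

Our characterization has the shape of a classical one. Monadic second-order logic with edge quantification is decidable on the graphs of treewidth at most $k$~\cite{Cou90}, and undecidable on every class of unbounded treewidth~\cite{See91}. The negative half, due to Seese, uses the logic to certify grid minors. An opacity question provides only the complement of one TA, so we use a different argument. The graph that we attach to an observation, and the decompositions defining its width, are adapted from the work of Ahal and Rabinovich on permutations~\cite{AR08}. Jel\'inek and Opler~\cite{JO25} study monadic second-order model checking on permutations, with lower bounds under a ``long path'' hypothesis that implies unbounded treewidth. Treewidth has also been used to decide emptiness of timed systems~\cite{AGK16}. There the graph describes the constraints of one run, whereas ours depends on the observation alone.

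\subsection{Contributions}

All results hold for both weak and full opacity. Table~\ref{tab} summarizes them.

\paragraph{Bounded width.}
We decide opacity on all observations of width at most $k$, and give the exact complexity. Words with $N$ events, words within a bounded time interval, and words over discrete time all have bounded width. So do many families in which the length, the duration and the number of distinct fractional parts are all unbounded.

\paragraph{Unbounded width.}
Our main contribution is the converse. Opacity is undecidable on any set of time sequences of unbounded width, with no closure or computability assumption on that set. The proof rests on a structure theorem for ordered graphs of large treewidth (Proposition~\ref{prop:corridor}).

\paragraph{Attackers with a budget.}
We extend the decidability result of~\cite{ADL26} from $N$ events to $N$ time windows, each of which may contain any number of events and start arbitrarily late. We also classify periodic listening schedules, and close the one-clock gap.

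\begin{table}[ht]
\centering
\caption{Summary of the results}\label{tab}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
\textbf{Observations} & \textbf{Weak and full opacity} & \\ \hline
Width at most $k$ (fixed or unary) & \cc{2EXPTIME}-complete & Theorem~\ref{thm:main}\\
Any set of unbounded width & undecidable & Theorem~\ref{thm:main}\\
$N$ adaptive windows & \cc{2EXPSPACE}-complete & Theorem~\ref{thm:windows}\\
Periodic schedule & decidable iff finite measure & Corollary~\ref{cor:schedule}\\
First $N$ events, one clock & \cc{coNEXPTIME}-complete & Theorem~\ref{thm:oneclock}\\ \hline
\end{tabular}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:problems} defines width and states the main theorem. Sections~\ref{sec:bounded} and~\ref{sec:unbounded} treat bounded and unbounded width. Section~\ref{sec:budget} turns to particular attackers, and Section~\ref{sec:conclusion} lists open questions.

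\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{time sequence} is a finite non-decreasing sequence $\tau=(\tau_1,\dots,\tau_n)$ of non-negative reals. Its indices are called \emph{events}. The \emph{phase} of event $i$ is $\varphi_i=\tau_i-\lfloor\tau_i\rfloor$. A \emph{timed word} $w=(a_1,\tau_1)\cdots(a_n,\tau_n)$ adds a letter to each event, and we put $\mathit{time}(w)=\tau$.

We use the TAs of~\cite{ADL26}. A TA $\A$ has a finite alphabet $\Sigma$, finitely many clocks, and finitely many locations, among which are an initial one, some final ones and some private ones. A constraint is a conjunction of comparisons between a clock and an integer written in binary. Each location has a constraint, its invariant. Each edge has a constraint (its guard), a set of clocks to reset, and a label in $\Sigma\cup\{\varepsilon\}$. Edges labelled $\varepsilon$ are \emph{silent}.

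A run starts in the initial location with all clocks at $0$. It alternates delays and edges, respecting guards and invariants, and stops on reaching a final location. Its \emph{trace} lists its non-silent labels with their absolute times. A run is \emph{private} if it visits a private location, and \emph{public} otherwise. We write $\Tr(\A)$, $\Priv(\A)$ and $\Pub(\A)$ for the traces of all runs, of private runs and of public runs.

Languages of TAs are effectively closed under union, intersection, and renaming or erasing letters. A union needs no additional clock. We also use two elementary polynomial constructions from~\cite[Section~4]{ADL26}. From $\A$ one builds TAs for $\Priv(\A)$ and $\Pub(\A)$. Conversely, from TAs $\A_1,\A_2$ over the same non-empty set of clocks, one builds $\A$ over those clocks with $\Priv(\A)=\Tr(\A_1)$ and $\Pub(\A)=\Tr(\A_2)$.

\section{Opacity Problems and the Width of an Observation}\label{sec:problems}

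\subsection{Observers}

\begin{defi}[Opacity on a set]
Let $T$ be a set of time sequences. A TA $\A$ is \emph{weakly opaque on $T$} if every $w\in\Priv(\A)$ with $\mathit{time}(w)\in T$ belongs to $\Pub(\A)$. It is \emph{fully opaque on $T$} if the same also holds with private and public exchanged.
\end{defi}

We describe an attacker who misses events by the time sequences that its sensor can record.

\begin{defi}[Opacity against an observer]
An \emph{observer} is a non-empty prefix-closed set $T$ of time sequences. It reads a timed word from left to right. Having recorded $u$, it records the next event $(a,t)$ if $\mathit{time}(u)\,t\in T$, and misses it otherwise. Let $\pi_T(w)$ be the word recorded from $w$. A TA $\A$ is \emph{weakly opaque against $T$} if $\pi_T(\Priv(\A))\subseteq\pi_T(\Pub(\A))$, and \emph{fully opaque against $T$} if these sets are equal.

The observer is \emph{regular} if the set of all time sequences, with each event labelled ``recorded'' or ``missed'' by this rule, is the language of a TA.
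\end{defi}

The set of all time sequences is the attacker of~\cite{Cas09}. The sequences of length at most $N$ give the first attacker of~\cite{ADL26}. Both observers are regular.

\subsection{Width}

\begin{defi}[Width]\label{def:width}
A \emph{$k$-decomposition} of a time sequence with $n\ge 1$ events is a binary tree whose leaves are the events. Each node carries a list of at most $k$ closed subintervals of $[0,1)$, its \emph{ranges}, which may be single points. We require the following.
\begin{enumerate}
\item[(D1)] The events below any node form a union of at most $k$ intervals of $[n]$.
\item[(D2)] Leaf $i$ has the single range $\{\varphi_i\}$. The ranges of an inner node are obtained by partitioning the ranges of its two children into groups and taking the convex hull of each group.
\item[(D3)] If $J$ is a range of a node and $J'$ a range of its sibling, then $\max J\le\min J'$ or $\max J'\le\min J$.
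\end{enumerate}
The decomposition is \emph{linear} if every inner node has a leaf child. The \emph{width} of a time sequence, or of a timed word, is the least $k$ for which a $k$-decomposition exists. The empty sequence has width $0$. We write $W_k$ for the set of sequences of width at most $k$.
\end{defi}

Besides the time order, the events carry the \emph{phase order}: $i\prec j$ if $\varphi_i<\varphi_j$, or if $\varphi_i=\varphi_j$ and $i<j$.

\begin{exa}\label{ex:units}
Suppose that all timestamps lie in $k$ intervals of the form $[j,j+1)$ with $j\in\N$. Add the events one at a time in phase order, keeping a single range. At each stage, the events added from each unit interval form an initial part of its events. This gives a linear $k$-decomposition. It covers words with at most $k$ events and words within $[0,k)$; in the latter case it is the superposition of unit intervals used in~\cite{ORW09}.

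Suppose instead that there are at most $k$ distinct phases. Adding the events in time order, with one point range per phase, again gives a linear $k$-decomposition.
\end{exa}

The graph $G(\tau)$ has the events as vertices. It is the union of two paths, one following the time order and one following the phase order. Parallel edges are kept.

\begin{lem}\label{lem:tw}
If $G(\tau)$ has treewidth $t$, then $\tau$ has width at most $t+2$.
\end{lem}
\begin{proof}
Take a nice tree decomposition with bags of size at most $t+1$ and an empty root bag. To each node associate the set $U$ of vertices that occur below it but not in its bag. From the leaves upwards, these sets start empty and change only by the addition of one vertex or by a disjoint union. The non-empty ones, together with the singletons, therefore form a binary tree on the events.

Every neighbour of $U$ outside $U$ lies in the bag. Hence $U$ has at most $t+2$ maximal intervals in each of the two orders. As ranges, take the convex hulls of the phases of its maximal $\prec$-intervals. Each such interval is a union of maximal $\prec$-intervals of the children, which gives (D2). Those of two siblings are disjoint, which gives (D3).
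\end{proof}

\subsection{The main theorem}

\problem{Weak (resp.\ full) bounded-width opacity problem}{A TA $\A$ and an integer $k\ge1$ in unary}{Is $\A$ weakly (resp.\ fully) opaque on $W_k$?}

\begin{thm}\label{thm:main}
The following hold for weak opacity and for full opacity.
\begin{enumerate}
\item[(a)] The bounded-width opacity problem is \cc{2EXPTIME}-complete. It is already hard for each fixed $k\ge1$.
\item[(b)] Let $T$ be any set of time sequences of unbounded width. Opacity on $T$ is undecidable, even for TAs with nine clocks and constants in $\{0,1\}$.
\item[(c)] Let $T$ be a regular observer. Opacity against $T$ is decidable if and only if $T$ has bounded width, and it is then in \cc{2EXPTIME}.
\end{enumerate}
\end{thm}

In (b) and (c), the set $T$ is fixed and the input is the TA, including its alphabet.

\section{Opacity on Observations of Bounded Width}\label{sec:bounded}

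This section proves Theorem~\ref{thm:main}(a).

\subsection{\cc{2EXPTIME}-membership}

Opacity amounts to one or two inclusions, so the following proposition suffices.

\begin{prop}\label{prop:upper}
Let $\A_1,\A_2$ be TAs of total size $n$, and let $k\ge1$. Whether $\Tr(\A_1)\setminus\Tr(\A_2)$ contains a word of width at most $k$ is decidable in time $2^{2^{\poly(n,k)}}$. Whether it contains a word that is empty or has a linear $k$-decomposition is decidable in space $2^{\poly(n,k)}$.
\end{prop}

We summarize each node of a decomposition by a finite \emph{type}, which describes how both automata can traverse the events below it.

\paragraph{States.}
We treat clocks as registers that hold phases, as in~\cite{FHL10}. Work in the disjoint union of $\A_1$ and $\A_2$, and let $M\ge0$ bound all constants. Consider a configuration at time $t$ in which each clock $x$ was last reset at time $r_x$. Its \emph{state} consists of the location, the fractional part $p$ of $t$ and, for each clock $x$, the fractional part $p_x$ of $r_x$ and the integer
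\[
n_x=\min(\lfloor t\rfloor-\lfloor r_x\rfloor,\;M+1).
\]
Either the value of $x$ equals $n_x+p-p_x$, or both exceed $M$. So the truth of a constraint on $x$ depends only on $n_x$ and on how $p$ compares with $p_x$.

Runs correspond exactly to sequences of the following steps, between states that satisfy their invariant and never out of a final location:
\begin{itemize}
\item a \emph{wait} increases $p$ within $[0,1)$;
\item a \emph{tick} moves to the next integer time: it sets $p=0$ and increments every $n_x$, up to $M+1$;
\item an \emph{edge} checks its guard, changes location, and sets $n_x=0$ and $p_x=p$ for each reset clock.
\end{itemize}
Since invariants are convex, it is enough to check them at the ends of each step.

A \emph{distortion} is an increasing bijection of $[0,1)$; compare~\cite[Section~6.1]{ADL26}. Distortions act on states through their real components, and they preserve steps. Two tuples of states and phases are in the same \emph{orbit} if a distortion maps one to the other. This happens exactly when their discrete components agree and their real components compare in the same way with each other and with $0$. Tuples of $O(k)$ states and phases thus have $2^{\poly(n,k)}$ orbits. We store invariant relations as sets of orbits. Composition, computed by listing the orbits of triples, and transitive closure then take exponential time.

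For $d\in\N$ and $a\in\Sigma$, put
\[
R_{d,a}=(\mathit{Silent}^*\;\mathit{Tick})^d\;\mathit{Silent}^*\;\mathit{Edge}_a ,
\]
where $\mathit{Silent}$ consists of the waits and the silent edges. The powers of an invariant relation repeat after at most doubly exponentially many steps. So all distinct relations $R_{d,a}$ can be listed in doubly exponential time.

The \emph{code} of a timed word is the sequence of triples $(\lfloor\tau_i\rfloor-\lfloor\tau_{i-1}\rfloor,a_i,\varphi_i)$, with $\tau_0=0$. Write $q\xrightarrow{(d,a,\varphi)}q'$ if $(q,q')\in R_{d,a}$ and the component $p$ of $q'$ is $\varphi$. Extend this notation to words of triples. Call a state \emph{accepting} if waits, ticks and silent edges lead from it to a final location. A word of triples leads from the initial state of $\A_j$ to an accepting state exactly when it is the code of a word of $\Tr(\A_j)$.

\paragraph{Fragments and types.}
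A \emph{fragment} $F$ consists of non-empty words of triples $u_1,\dots,u_r$, with $r\le k$, and of at most $k$ ranges that cover all their phases. Let $\bar e$ be the tuple of endpoints of the ranges. We say that $F$ \emph{realizes} $\bar q=(q_1,q_1',\dots,q_r,q_r')$ if $q_i\xrightarrow{u_i}q_i'$ for all $i$. The \emph{type} of $F$ consists of $r$, the orbit of $\bar e$, and the set of orbits of the tuples $(\bar e,\bar q)$ such that $F$ realizes $\bar q$. A type takes $2^{\poly(n,k)}$ bits. Distorting a fragment does not change its type.

\begin{lem}\label{lem:glue}
Let $F_1,F_2$ be fragments, with endpoint tuples $\bar e_1,\bar e_2$, whose ranges satisfy (D3). Suppose that the orbit of $(\bar e_i,\bar q_i)$ occurs in the type of $F_i$ for $i=1,2$. Then there is a single distortion $g$, fixing $\bar e_1$ and $\bar e_2$, such that $F_i$ realizes $g(\bar q_i)$ for $i=1,2$.
\end{lem}
\begin{proof}
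There are distortions $g_i$ fixing $\bar e_i$ such that $F_i$ realizes $g_i(\bar q_i)$. Each $g_i$ maps every range of $F_i$ onto itself. Let $h_i$ be the distortion equal to $g_i$ on these ranges and to the identity elsewhere. By (D3), a point common to a range of $F_1$ and a range of $F_2$ is an endpoint of both. So $h_i$ fixes the ranges of the other fragment pointwise.

Therefore $g=h_1h_2$ agrees with $g_i$ on the ranges of $F_i$. The distortion $gg_i^{-1}$ fixes every phase of $F_i$, and hence maps the realized tuple $g_i(\bar q_i)$ to a realized tuple. That tuple is $g(\bar q_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Two fragments satisfying (D3) can be \emph{combined}. We concatenate their words into at most $k$ words, using each once, and we group their ranges into at most $k$ hulls. A \emph{leaf} is a fragment with one triple and the corresponding point range. By Definition~\ref{def:width}, a non-empty timed word has width at most $k$ exactly when its code is the only word of a fragment built from leaves by combinations.

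The type of a combination is determined by the two types, the orbit of $(\bar e_1,\bar e_2)$, and the chosen concatenations and groups. To compute it, list the orbits of tuples $(\bar e_1,\bar e_2,\bar q_1,\bar q_2)$ that extend the given orbit and whose two projections occur in the respective types. By Lemma~\ref{lem:glue}, these are exactly the orbits of the tuples in which $F_1$ realizes $\bar q_1$ and $F_2$ realizes $\bar q_2$. Keep those in which the two states at each concatenation point are equal. Then project away these states and the endpoints that are no longer used. This takes time $2^{\poly(n,k)}$.

Moreover, any orbit of $(\bar e_1,\bar e_2)$ that agrees with the two types and satisfies (D3) can be obtained by distorting the two fragments separately. So the types of the constructible fragments are exactly the closure of the leaf types under these operations. The type of a leaf depends only on $R_{d,a}$ and on whether $\varphi=0$. The closure can thus be computed in time $2^{2^{\poly(n,k)}}$.

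Initial states are fixed by distortions, and the set of accepting states is invariant. A type with $r=1$ therefore determines which of the two TAs accept its word. We look for one that is accepted by $\A_1$ and not by $\A_2$. The empty word is checked directly.

For linear decompositions, we store one type and repeatedly combine it with a guessed leaf type. We obtain $R_{d,a}$ by performing a nondeterministic number of compositions. This uses space $2^{\poly(n,k)}$, and Savitch's theorem concludes.
\end{proof}

\subsection{Testing phases}

Our lower bounds use the fact that a TA can guess a few phases and compare them with the phases of all events, including the earliest ones. For $\bar p\in[0,1)^r$, let $w[\bar p]$ be the untimed word over $\Sigma\times\{<,=,>\}^r$ whose $i$th letter gives $a_i$ and the comparisons of $\varphi_i$ with $p_1,\dots,p_r$.

\begin{lem}\label{lem:test}
Given a finite automaton $\mathcal N$ over $\Sigma\times\{<,=,>\}^r$, one can build a TA with $r+1$ clocks and constants in $\{0,1\}$ that recognizes
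$\{w\mid \mathcal N\text{ accepts }w[\bar p]\text{ for some }\bar p\}$.
For fixed $r$, the construction is polynomial.
\end{lem}
\begin{proof}
A clock $z$ is silently reset whenever it reaches $1$. For each $j$, a clock $y_j$ is \emph{started} by a silent reset at a guessed time $p_j<1$, and is then silently reset whenever it reaches $1$. Invariants force the resets at $1$. Resets of $y_j$ require $z<1$, and visible events require all clocks to be below $1$. The first reset of $z$, like acceptance, requires that all $y_j$ have been started.

Until it is started, $y_j$ is also reset at each visible event. Starting it requires $y_j>0$, unless no visible event has occurred. Thus the events read before the start have timestamps strictly below $p_j$.

A flag is raised at each silent reset of $y_j$ and lowered at each reset of $z$. At event $i$, we have $\varphi_i<p_j$ if the flag is down, $\varphi_i=p_j$ if it is up and $y_j=0$, and $\varphi_i>p_j$ otherwise. The TA can therefore simulate $\mathcal N$ on $w[\bar p]$.
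\end{proof}

\subsection{\cc{2EXPTIME}-hardness}

We use the classical encoding of an alternating computation by a traversal with a stack. Phases will match pushes with pops.

Since \cc{2EXPTIME} equals alternating exponential space~\cite{CKS81}, we start from an alternating machine and an input on which configurations are words of exponential length $m$. We may assume that each configuration $C$ has two successors $C^0,C^1$, and that each symbol of $C^b$ is determined by $b$ and the symbols of $C$ at distance at most one. The \emph{winning} configurations are defined inductively: accepting ones, existential ones with a winning successor, and universal ones with two winning successors.

A \emph{block} is a word of $m$ letters, the first of which is flagged. It has a kind (push or pop), a direction and a bit, all repeated on each letter. It spells a configuration forwards or backwards according to its direction. A timed word is \emph{good} if the following hold.
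\begin{enumerate}
\item[(G1)] Event $i$ occurs in $[i-1,i)$. The word is a sequence of blocks, starting with a push block that spells the initial configuration.
\item[(G2)] If a push block with bit $b$ directly follows a block $X$ spelling $C$, then it has the direction of $X$ and spells $C^b$. If $C$ is universal, then $b=0$ when $X$ is a push block and $b=1$ when it is a pop block. A block that is not directly followed by a push block spells an accepting configuration.
\item[(G3)] Each phase that occurs does so exactly twice: first on a push letter, then on a pop letter with the same symbol and the opposite direction. No two distinct phases occur in the order $p,p',p,p'$.
\end{enumerate}

A TA of polynomial size recognizes the words that are not good. It guesses a violation. One clock detects incorrect timing. When the timing is correct, a clock reset at a guessed integer time and compared with binary constants measures distances between positions. This detects the other violations of (G1) and (G2). Lemma~\ref{lem:test} with $r=2$ handles (G3).

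Suppose that a good word exists. By (G3), its pushes and pops are well nested. All blocks have the same length, so each push block is matched with a pop block spelling the same configuration. Consider a non-empty well-nested factor of blocks that is not followed by a push block. It has the form
\begin{equation}\label{eq:dyck}
\mathit{push}(C)\;D_0\;\mathit{pop}(C)\;D_1
\end{equation}
with $D_0,D_1$ well nested. We show by induction that $C$ is winning. If $D_0$ or $D_1$ is empty, then $C$ is accepting by (G2). Otherwise both start with winning successors of $C$, and these are $C^0$ and $C^1$ if $C$ is universal. In particular, the initial configuration is winning.

Conversely, if the initial configuration is winning, unfolding the inductive definition according to~\eqref{eq:dyck} gives blocks that satisfy (G2). For an existential configuration, we use the same successor twice. Give the push letters strictly increasing phases, give each pop letter the phase of its push, and place event $i$ in $[i-1,i)$. The resulting word is good.

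This word has width $1$. Indeed, every non-empty well-nested factor of letters has the form $a\,u\,\bar a\,v$. The matching letters $a,\bar a$ have the same phase, which is below all phases of $u$, and the phases of $v$ are above all those of $a\,u\,\bar a$. Starting from a $1$-decomposition of $u$, add $a$, then $\bar a$, and then join a $1$-decomposition of $v$. Empty parts are skipped.

Finally, take the TA whose private traces are all timed words and whose public traces are the words that are not good. For any $k\ge1$, it is weakly, or fully, opaque on $W_k$ exactly when the machine does not accept. This proves Theorem~\ref{thm:main}(a).

\section{Opacity on Observations of Unbounded Width}\label{sec:unbounded}

We can no longer choose the timestamps, and must find room for a computation inside whichever sequences $T$ contains. We first identify a structure that large treewidth forces. We then show that a TA can check a computation written on it.

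\subsection{Corridors in ordered graphs}

In this paper, an \emph{ordered graph} is a graph on $[n]$ that contains all edges $\{i,i+1\}$. Every interval of vertices thus induces a connected subgraph. The graphs $G(\tau)$ are ordered graphs.

\begin{defi}[Corridor]
Let $\Theta$ be a finite connected simple graph, whose vertices we call \emph{tracks}. A \emph{$(\Theta,K)$-corridor} in an ordered graph is a family of pairwise disjoint non-empty intervals $X_{t,a}$, one for each track $t$ and each \emph{level} $a\in[K]$, together with:
\begin{enumerate}
\item an edge between $X_{t,a}$ and $X_{t,a+1}$, for each $t$ and each $a<K$ (a \emph{rail});
\item an edge between $X_{t,a}$ and $X_{t',a}$, for each edge $tt'$ of $\Theta$ and each $a$ (a \emph{rung});
\item $K$ vertex-disjoint paths from level $1$ to level $K$. Each of their edges joins some $X_{t,a}$ to some $X_{t',a'}$, where $|a-a'|\le1$ and $t,t'$ are equal or adjacent in $\Theta$.
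\end{enumerate}
When $\Theta$ has a single vertex, we speak of a \emph{simple $K$-corridor}.
\end{defi}

Truncating the paths turns a $(\Theta,K)$-corridor into a $(\Theta,K')$-corridor, for any $K'\le K$.

\begin{prop}\label{prop:corridor}
For every class of ordered graphs of unbounded treewidth, there is a graph $\Theta$ such that, for every $K$, some member of the class has a $(\Theta,K)$-corridor.
\end{prop}

The reduction will need $\Theta$ to be independent of $K$, because tracks are written in a finite alphabet. Besides the theorems of Ramsey and Menger, the proof uses two known facts.
\begin{description}
\item[Piercing~\cite{Alo98}.] Consider a finite family of sets, each a union of $s$ closed intervals of the line. If it has no $m+1$ pairwise disjoint members, then some set of at most $2s^2m$ points meets every member. For intervals with integer endpoints, the points can be rounded to integers.
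\item[Balanced separators~{\cite[Chapter~11]{FG06}}.] Let $b\ge1$. Suppose that for every vertex set $W$ of a graph, one can delete at most $b$ vertices so that each remaining component contains at most $|W|/2$ vertices of $W$. Then the graph has treewidth at most $4b$.
\end{description}

Let $Z$ be a set of vertices of an ordered graph. The \emph{$Z$-cells} are the maximal intervals that avoid $Z$; there are at most $|Z|+1$ of them. Two cells are adjacent if an edge joins them. For $Z\subseteq Z'$, a set of $Z'$-cells is \emph{$Z$-spread} if it is connected under adjacency and its members lie in pairwise distinct $Z$-cells.

Our first lemma says that, without simple corridors, deleting a few vertices destroys all large spread sets.

\begin{lem}\label{lem:refine}
For every $K_0\ge2$, there are an integer $s$ and a non-decreasing function $h$ with the following property. In an ordered graph with no simple $K_0$-corridor, every vertex set $Z$ has a superset $Z'$ of size at most $h(|Z|)$ such that every $Z$-spread set of $Z'$-cells has fewer than $s$ members.
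\end{lem}
\begin{proof}
Put $m=K_0^2$. Choose $s$ so that every tree on $s$ vertices has a path on $K_0$ vertices or a vertex of degree at least $2m$.

Fix distinct $Z$-cells $Y_1,\dots,Y_s$ and a tree $F$ on $[s]$. A \emph{copy} is a tuple of non-empty intervals $I_i\subseteq Y_i$ such that an edge joins $I_i$ and $I_j$ whenever $ij$ is an edge of $F$. We claim that there are no $m$ pairwise disjoint copies. Suppose that there are.

If $F$ has a path $i_1,\dots,i_{K_0}$, each copy provides a path running through $I_{i_1},\dots,I_{i_{K_0}}$ in this order. Then $Y_{i_1},\dots,Y_{i_{K_0}}$ form a simple $K_0$-corridor, which is excluded.

Otherwise, some vertex $i$ of $F$ has $m$ neighbours whose cells all lie on the same side of $Y_i$. Let $\mathcal Y$ be the family of these cells, and let $\mathcal I$ be the family of the intervals $I_i$ of the $m$ copies. An edge joins every member of $\mathcal I$ to every member of $\mathcal Y$. Cut each family, from left to right, into $K_0$ groups of $K_0$ members. Let $X_a$ be the smallest interval containing the $a$th group of $\mathcal I$ if $a$ is odd, and the $a$th group of $\mathcal Y$ if $a$ is even. These intervals are disjoint. For each $b\in[K_0]$, there is a path through the $b$th members of the successive groups, and these paths are disjoint. We again obtain a simple $K_0$-corridor, and the claim follows.

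By piercing, at most $2s^2m$ vertices meet all copies. Add such vertices to $Z$ for every choice of $Y_1,\dots,Y_s$ and $F$. The size of the resulting set $Z'$ is bounded in terms of $|Z|$ and $K_0$. A $Z$-spread set of at least $s$ of the $Z'$-cells would contain one of exactly $s$. With a spanning tree, it would be a copy that avoids $Z'$, which is impossible.
\end{proof}

The second lemma extracts a corridor from a weaker structure.

\begin{lem}\label{lem:tracks}
Let $c\ge1$, $K\ge2$ and $\Lambda=K^{c^2+1}$. In an ordered graph, consider at most $c$ disjoint intervals, and a map $\lambda$ from their union to $[\Lambda]$ that is non-decreasing or non-increasing on each of them. Suppose that the union contains $\Lambda$ disjoint paths from $\lambda^{-1}(1)$ to $\lambda^{-1}(\Lambda)$, and that $\lambda$ changes by at most $1$ along each of their edges. Then there is a $(\Theta,K)$-corridor with at most $c$ tracks.
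\end{lem}
\begin{proof}
For an interval $I\subseteq[\Lambda]$, define a graph $\Theta(I)$. Its vertices are the given intervals that meet $\lambda^{-1}(I)$. Two of them are adjacent if they are joined by an edge with both ends in $\lambda^{-1}(I)$. This graph is non-empty, grows with $I$, and has at most $c^2$ vertices and edges in total.

Start with $I=[\Lambda]$ and split it into $K$ consecutive parts $I_1,\dots,I_K$ of equal length. If $\Theta(I_a)\ne\Theta(I)$ for some $a$, replace $I$ with $I_a$ and repeat. There are fewer than $c^2$ replacements, so we reach an interval $I$ with $\Theta(I_a)=\Theta(I)$ for all $a$.

Each of the given paths has a subpath that goes from value $\min I$ to value $\max I$ inside $\lambda^{-1}(I)$. This subpath stays within one component of $\Theta(I)$. As $\Lambda\ge cK$, some component $\Theta$ holds $K$ subpaths. For a vertex $t$ of $\Theta$, put $X_{t,a}=t\cap\lambda^{-1}(I_a)$. Since $\Theta(I_a)=\Theta(I)$, these sets are non-empty and all rungs exist. By monotonicity, $X_{t,a}$ and $X_{t,a+1}$ are neighbouring intervals, so all rails exist. The $K$ subpaths complete the corridor.
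\end{proof}

We now surround a small cell with a long sequence of nested sets, each made of fewer than $s$ intervals. Many disjoint paths leaving all these sets would give a corridor. Otherwise a small separator confines the cell.

\begin{lem}\label{lem:separate}
Let $K_0,K\ge2$, and let $s$ be given by Lemma~\ref{lem:refine}. There is a function $h^*$ with the following property. Let $G$ be an ordered graph with no simple $K_0$-corridor, and no $(\Theta,K)$-corridor with at most $2s$ tracks. Then every vertex set $Z_0$ has a superset $Z^*$ of size at most $h^*(|Z_0|)$ such that each component of $G-Z^*$ meets fewer than $s$ of the $Z_0$-cells.
\end{lem}
\begin{proof}
Put $\Lambda=K^{4s^2+1}$. By Ramsey's theorem, there is $R$ such that every colouring of the pairs from $\{0,\dots,R\}$ with $s$ colours has a monochromatic set of size $\Lambda+1$. Apply Lemma~\ref{lem:refine} repeatedly to obtain $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_R$. Fix a $Z_R$-cell $C$.

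\emph{Nested sets around $C$.}
For $i<j$, let $\sigma(i,j)$ be the largest size of a $Z_i$-spread set of $Z_j$-cells one of which contains $C$. Such a set is also $Z_{j-1}$-spread, so $1\le\sigma(i,j)<s$. Choose $j_0<\dots<j_\Lambda$ on whose pairs this function takes a single value $\sigma$.

Let $\F_\Lambda$ be a set attaining $\sigma(j_0,j_\Lambda)$. For $a\in[\Lambda]$, let $\F_a$ consist of the $Z_{j_a}$-cells that contain a member of $\F_\Lambda$, and let $B_a$ be their union. Each $\F_a$ is connected and has exactly $\sigma$ members, which lie in distinct $Z_{j_0}$-cells. We have
\[
C\subseteq B_\Lambda\subseteq\dots\subseteq B_1 .
\]
For $1\le a<\Lambda$, we claim that
\begin{equation}\label{eq:nest}
\text{every neighbour $v\notin Z_R$ of a vertex of $B_{a+1}$ belongs to $B_a$.}
\end{equation}
Otherwise, add the $Z_{j_{a+1}}$-cell of $v$ to $\F_{a+1}$. Because $v\notin B_a$, the result is a $Z_{j_a}$-spread set with $\sigma+1$ members, one of which contains $C$. This contradicts $\sigma(j_a,j_{a+1})=\sigma$.

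\emph{Few paths leave $B_1$.}
For $v\in B_1$, put $\lambda(v)=\max\{a\mid v\in B_a\}$. Inside a member of $\F_1$, the sets $B_a$ are nested intervals. So this member splits into at most two intervals on which $\lambda$ is monotone. This partitions $B_1$ into at most $2s$ such intervals.

By~\eqref{eq:nest}, $\lambda$ changes by at most $1$ along any edge of $G-Z_R$ inside $B_1$. Also by~\eqref{eq:nest}, a path of $G-Z_R$ can leave $B_1$ only from a vertex with $\lambda=1$. Suppose that $G-Z_R$ has $\Lambda$ disjoint paths from $C$ to the outside of $B_1$. Cut each at its first vertex with $\lambda=1$. Lemma~\ref{lem:tracks}, with $c=2s$, then gives an excluded corridor.

By Menger's theorem, some set $S_C$ of fewer than $\Lambda$ vertices therefore meets all paths of $G-Z_R$ from $C$ to the outside of $B_1$.

\emph{The separator.}
Let $Z^*$ be the union of $Z_R$ and of the sets $S_C$ over all $Z_R$-cells $C$. Its size is at most $|Z_R|+\Lambda(|Z_R|+1)$, which is bounded in terms of $|Z_0|$, $K_0$ and $K$. A component of $G-Z^*$ meets some cell $C$, and so lies in the set $B_1$ built for $C$. That set meets at most $\sigma<s$ of the $Z_0$-cells.
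\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corridor}]
If the class has simple $K$-corridors for all $K$, we are done. Otherwise, fix $K_0\ge2$ such that no member has a simple $K_0$-corridor, and let $s$ be given by Lemma~\ref{lem:refine}.

Suppose that for some $K\ge2$, no member has a $(\Theta,K)$-corridor with at most $2s$ tracks. Let $G$ be a member and $W$ a set of its vertices. Put $q=\lfloor|W|/(2s)\rfloor+1$, and let $Z_0$ consist of every $q$th element of $W$. Then $|Z_0|\le2s$, and each $Z_0$-cell contains at most $|W|/(2s)$ elements of $W$. By Lemma~\ref{lem:separate}, deleting a number of vertices that is bounded independently of $G$ and $W$ leaves components with at most $|W|/2$ elements of $W$ each. So the class has bounded treewidth, a contradiction.

Thus for every $K$, some member has a $(\Theta,K)$-corridor with at most $2s$ tracks. There are finitely many such $\Theta$ up to isomorphism. One of them serves for infinitely many $K$, and hence for all $K$.
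\end{proof}

\subsection{Simulating counters along a corridor}

A \emph{counter automaton} is a finite automaton over the instructions $\inc_j,\dec_j,\zero_j$, for $j\in[3]$. A word of instructions is \emph{valid} if each $\zero_j$ is preceded by equally many $\inc_j$ and $\dec_j$.

It is undecidable whether a counter automaton accepts a valid word. Indeed, take a two-counter machine~\cite{Min67}, and replace each decrement of counter $j$ by
\[
\dec_j\,(\dec_j\,\inc_3)^*\,\zero_j\,(\dec_3\,\inc_j)^*\,\zero_3 .
\]
This can be completed validly exactly when the counter is positive, and its effect is then to subtract one. On halting, append $\dec_1^*\,\zero_1\,\dec_2^*\,\zero_2\,\zero_3$. We may therefore also assume that, in every accepted word, the last instruction on counter $j$ is $\zero_j$.

We write one instruction on each level of a corridor. An increment emits a unit of flow and a decrement absorbs one. A zero test lets no flow through its level.

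\begin{prop}\label{prop:undec}
If the graphs $G(\tau)$, for $\tau\in T$, have unbounded treewidth, then weak and full opacity on $T$ are undecidable for TAs with nine clocks and constants in $\{0,1\}$.
\end{prop}
\begin{proof}
Fix $\Theta$ as in Proposition~\ref{prop:corridor}. This finite graph is the only information about $T$ that the reduction uses. Let $\M$ be a counter automaton.

\emph{Certificates.}
We consider the following labellings of a graph $G(\tau)$. Some disjoint intervals are marked as \emph{segments}. Each segment carries a track of $\Theta$, a transition of $\M$, and a second track called its \emph{host}. Some edges are marked as directed rails. Some are marked as rungs, and carry an edge of $\Theta$. For each $j\in[3]$, each edge carries either no $j$-flow or one unit of $j$-flow in a specified direction. Such a labelling is a \emph{certificate} if the following hold.
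\begin{enumerate}
\item[(C1)] Each rail joins distinct segments of the same track. Each segment has at most one incoming rail and at most one outgoing rail, which leads to its \emph{successor}. In each track, exactly one segment has no incoming rail. We call it \emph{first}.
\item[(C2)] A rung labelled $tt'$ joins a segment of track $t$ to a segment of track $t'$. For each edge $tt'$ of $\Theta$, each segment of either track meets exactly one such rung. Two segments joined by a rung have the same transition and the same host. Both are first or neither is. Either neither has a successor, or both do and their successors are joined by a rung.
\item[(C3)] The transition of a first segment starts in the initial state of $\M$. The transition of a segment ends where that of its successor starts, or in an accepting state if there is no successor.
\item[(C4)] An edge that carries flow has both ends in segments. From either of these segments, the other is reached by at most one rung followed by at most one rail, taken in either direction.
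\item[(C5)] In a segment whose track is its host and whose instruction is $\inc_j$ (resp.\ $\dec_j$), exactly one vertex has net outgoing $j$-flow $1$ (resp.\ $-1$). All other vertices of the graph have net outgoing $j$-flow $0$. No edge carrying $j$-flow touches a segment whose instruction is $\zero_j$.
\end{enumerate}

\emph{A certificate yields a valid accepted word.}
In track $t$, follow the rails from the first segment. By (C1), this gives a finite sequence of distinct segments $X_{t,1},X_{t,2},\dots$ By (C2) and induction on $a$, the $tt'$-rung of $X_{t,a}$ leads to $X_{t',a}$. As $\Theta$ is connected, all these sequences have the same length, and the segments of level $a$ agree on their transition and host. By (C3), the transitions form an accepting run of $\M$.

Suppose that the instruction of level $a$ is $\zero_j$. Let $U$ be the union of the segments $X_{t,a'}$ with $a'<a$. By (C4), an edge that carries $j$-flow and has exactly one end in $U$ has its other end at level $a$. Condition (C5) forbids this, so the net $j$-flow out of $U$ is zero. By (C5), this net flow is the number of $\inc_j$ minus the number of $\dec_j$ before level $a$. The accepted word is therefore valid.

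\emph{A valid accepted word yields a certificate over $T$.}
Let $K$ be the length of the word, and choose $\tau\in T$ such that $G(\tau)$ has a $(\Theta,K)$-corridor. Mark its intervals, rails and rungs, and write the $a$th transition of an accepting run on level $a$.

Before the first $\zero_j$, and between two consecutive ones, there are equally many $\inc_j$ and $\dec_j$. Pair them within each such stretch. There are at most $K$ pairs in all, so each can be given its own path of the corridor. For a pair at levels $a<a'$, take a subpath from level $a$ to level $a'$ that stays between these levels. Send one unit of $j$-flow along it, from the increment to the decrement. As the hosts of levels $a$ and $a'$, take the tracks containing the two ends of the subpath. The hosts of zero tests are arbitrary. The paths are disjoint and no $\zero_j$ lies between $a$ and $a'$, so (C1)--(C5) hold.

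\emph{A TA recognizes the words that do not encode a certificate.}
We encode a labelling in the letters of a timed word. The letter of an event says whether it starts a segment, continues one, or lies outside all segments, and gives the data of its segment. It also has four slots, for the labels of the edges to its predecessor and successor in each of the two orders. The alphabet is finite and computable from $\M$.

Apply Lemma~\ref{lem:test} with $r=8$. The finite automaton can guess up to eight events whose phases are the guessed ones. It can then compare every event with each of them in the order $\prec$. In particular, it can verify that two guessed events are consecutive for $\prec$, or that one is least or greatest. It can thus guess up to four edges of $G(\tau)$, and test any regular property of the word in which their ends are marked.

This detects every ill-formed encoding: inconsistent segment marks or data, two ends of an edge that disagree on its label, or a filled slot for a missing edge. In a well-formed encoding, the letters of a segment display all rails, rungs and flows that touch it. So (C5), the counting requirements in (C1) and (C2), and the properties of being first or having a successor are regular. All remaining violations are witnessed by at most one edge, with two exceptions.
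\begin{itemize}
\item In (C2), the successors may fail to be joined by a rung. A witness consists of a $tt'$-rung between $X$ and $X'$, the rails from $X$ to $Y$ and from $X'$ to $Y'$, and the $tt'$-rung of $Y$, whose other end lies outside $Y'$.
\item In (C4), a flow edge $uv$ may join segments in equal or adjacent tracks that are too far apart. Let $X'$ be the segment of $u$ if the tracks are equal, and otherwise its neighbour by a rung in the track of $v$. A witness consists of $uv$, that rung if needed, and all rails at $X'$, of which there are at most two. The automaton checks that $v$ is neither in $X'$ nor in a segment at the other end of one of these rails.
\end{itemize}
Both witnesses have at most four edges. Hence a TA with nine clocks and constants in $\{0,1\}$ recognizes exactly the words that do not encode a certificate.

\emph{The reduction.}
Take these words as public traces, and all timed words as private traces. The resulting TA is weakly, or fully, opaque on $T$ exactly when no $G(\tau)$ with $\tau\in T$ has a certificate. This holds exactly when $\M$ accepts no valid word.
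\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Part (b) follows from Lemma~\ref{lem:tw} and Proposition~\ref{prop:undec}.

Let $T$ be a regular observer. Taking a product with its TA and erasing the missed events gives TAs of polynomial size for $\pi_T(\Priv(\A))$ and $\pi_T(\Pub(\A))$. All their words have time sequences in $T$. If $T\subseteq W_k$, Proposition~\ref{prop:upper} compares these languages in doubly exponential time.

Now suppose that $T$ has unbounded width. Since $T$ is prefix-closed, $\mathit{time}(w)\in T$ holds exactly when no event of $w$ is missed. From $\A$, we can therefore build a TA $\A'$ whose private and public traces are those of $\A$ with time sequence in $T$. The map $\pi_T$ is the identity on these traces. So $\A'$ is opaque against $T$ exactly when $\A$ is opaque on $T$, which is undecidable by (b).
\end{proof}

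\begin{rem}\label{rem:equiv}
Opacity on $W_k$ is decidable, so by Proposition~\ref{prop:undec} the graphs of $W_k$ have bounded treewidth. With Lemma~\ref{lem:tw}, this shows that a set of time sequences has bounded width if and only if its graphs have bounded treewidth.
\end{rem}

\begin{rem}
Part (c) needs some effectiveness assumption. Let $S\subseteq\N$ be undecidable, and let $T$ consist of the sequences with all timestamps in $S$. Then $T\subseteq W_1$. However, a TA whose only private trace is $(a,n)$ and whose only public trace is empty is opaque against $T$ exactly when $n\notin S$.
\end{rem}

\section{Attackers with a Budget}\label{sec:budget}

\subsection{$N$ windows with a dynamic strategy}

An \emph{$(N,D)$-attacker} chooses at most $N$ successive disjoint windows $[\alpha_i,\beta_i)$, with real endpoints and $0<\beta_i-\alpha_i\le D$. It records every event in these windows. The choice of each window may depend arbitrarily on what was recorded in the earlier ones. As before, opacity against the attacker compares the words recorded from private traces with those recorded from public traces.

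\problem{Weak (resp.\ full) window opacity problem}{A TA $\A$ and positive integers $N,D$ in binary}{Is $\A$ weakly (resp.\ fully) opaque against every $(N,D)$-attacker?}

\begin{thm}\label{thm:windows}
Weak and full window opacity are \cc{2EXPSPACE}-complete.
\end{thm}
\begin{proof}
\emph{Membership.}
Suppose that an attacker chooses certain windows on a word $w$. By induction, it chooses the same windows on every word that agrees with $w$ inside them, and it records the same word. So if $w$ violates opacity against this attacker, it also does so against the attacker who always uses those windows. It is therefore enough to consider fixed windows.

For a language $L$, let $\widehat L$ consist of the words obtained as follows. Take a word of $L$ and an admissible sequence of windows. Erase the events outside the windows. Insert opening and closing markers at the endpoints, before any event with the same timestamp. Weak window opacity is the inclusion of $\widehat{\Priv(\A)}$ in $\widehat{\Pub(\A)}$, and full window opacity is their equality.

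A TA for $\widehat L$ simulates a TA for $L$, guesses the markers, and counts the windows in its locations. It may go on emitting markers after the simulated run ends. One extra clock controls the length of windows. Another, reset at every event of the simulated word, prevents a marker from following such an event at the same instant. This TA has size polynomial in $|\A|$, $N$ and $\log D$.

The closure of a window meets at most $D+1$ intervals $[j,j+1)$. By Example~\ref{ex:units}, every non-empty word of $\widehat L$ has a linear $N(D+1)$-decomposition. Proposition~\ref{prop:upper} now gives doubly exponential space.

\emph{Hardness.}
The case $N=1$ is essentially time-bounded inclusion, whose hardness is due to~\cite{ORW09}. We give a reduction for our syntax of TAs. Take a deterministic machine and an input on which configurations have length $2^m$, with $m$ exponential. List the cells of its successive configurations, and give them increasing phases. A cell with phase $p$ produces events at times $p,1+p,\dots,m+p$. The first $m$ carry the bits of its address, least significant first. The last carries its content, with a flag if the address is $0$.

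A word within $[0,m+1)$ fails to encode an accepting computation exactly when it has one of the following defects.
\begin{itemize}
\item Two events are simultaneous, a letter is of the wrong sort for its time unit, or a phase occurs in just one of two consecutive time units of $[0,m+1)$.
\item The first address is not $0$, the last is not $2^m-1$, a flag is wrong, or two consecutive phases do not carry consecutive addresses modulo $2^m$.
\item The first configuration is not initial, or no accepting state occurs.
\item Two cells with phases $p<p'$ have equal addresses, exactly one flagged cell has its phase in $(p,p']$, and the content at $p'$ does not follow from the contents around $p$.
\end{itemize}
Defects of the first kind are direct clock tests. The others are covered by Lemma~\ref{lem:test} with $r=2$, because the bits of two addresses are read alternately. Take all words within $[0,m+1)$ as private traces, and the defective ones as public traces. With $N=1$ and $D=m+1$, opacity holds exactly when the machine does not accept.
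\end{proof}

\subsection{Periodic schedules}

A \emph{schedule} is a union $S$ of points $\{j\}$ and intervals $(j,j+1)$, with $j\in\N$, that is eventually periodic with an integer period. The time sequences with all timestamps in $S$ form an observer $T_S$. It is regular, since one clock and a finite counter suffice to follow $S$.

\begin{cor}\label{cor:schedule}
Weak and full opacity against $T_S$ are decidable if and only if $S$ has finite Lebesgue measure.
\end{cor}
\begin{proof}
If $S$ has finite measure, then $S\subseteq[0,B)\cup\N$ for some integer $B\ge1$. Decompose the events before time $B$ as in Example~\ref{ex:units}. Then add the later events, which all have phase $0$, in time order. This shows that $T_S\subseteq W_B$.

Otherwise, $S$ contains infinitely many intervals $(j,j+1)$. Placing events with the same $m$ distinct phases in $m$ of them gives a graph that contains the $m\times m$ grid. By Remark~\ref{rem:equiv}, $T_S$ has unbounded width. Theorem~\ref{thm:main}(c) applies in both cases.
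\end{proof}

\subsection{$N$ events and a single clock}

We finally return to the problem left open in~\cite[Section~6.5]{ADL26}. The input is a TA and an integer $N$ in binary, and the attacker records the first $N$ events.

\begin{thm}\label{thm:oneclock}
Weak and full opacity against the first $N$ observations are \cc{coNEXPTIME}-complete for one-clock TAs, even without silent edges.
\end{thm}
\begin{proof}
Membership is proved in~\cite[Section~6.2]{ADL26}. For hardness, we use the following \cc{NEXPTIME}-complete problem~\cite{Fur84}: given tiles with horizontal and vertical compatibility relations, and $m$ in binary, can the $m\times m$ square be tiled?

Encode a tiling row by row at times $1,\dots,m^2$. Flag the last tile of each row, and put a letter $\#$ at time $m^2+1$. Let $U$ be the set of timed words in which $\#$ occurs exactly once, at the end. A word of $U$ fails to encode a tiling exactly when one of the following holds.
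\begin{itemize}
\item The first timestamp or some gap differs from $1$, or $\#$ is not at time $m^2+1$.
\item The first flag is not at time $m$, two consecutive flags are not $m$ time units apart, or $\#$ does not directly follow a flagged tile.
\item An unflagged tile is directly followed by a horizontally incompatible tile.
\item Two tiles exactly $m$ time units apart are vertically incompatible.
\end{itemize}
Each defect is detected without silent edges, using one clock that is reset at most once, at a guessed event. Take the union of these automata as the public part. Add a branch that recognizes $U$ and whose final location is private. A fresh initial location with copies of all initial edges avoids silent edges. Put $N=m^2+1$.

If there is no tiling, the private and public languages both equal $U$, so the TA is fully opaque. If $w$ encodes a tiling, then $w$ is private and is recorded entirely. As it ends with $\#$, the only word of $U$ with this observation is $w$, which is not public. So the TA is not weakly opaque.
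\end{proof}

This settles the problem for every fixed positive number of clocks. The same reduction applies to the dynamic attackers of~\cite[Section~6.4]{ADL26}. Recording the first $N$ events is one of their strategies, and equal languages are opaque against all strategies.

\section{Conclusion and Perspectives}\label{sec:conclusion}

For regular observers, weak and full opacity of TAs are decidable exactly when the observations have bounded width. Bounds on the number of events, on time, and on the number of phases are special cases of this condition. Opacity on all observations of a given width is \cc{2EXPTIME}-complete, and on every set of unbounded width it is undecidable.

\paragraph{Future work.}
We do not know whether one can decide, given a regular observer, if it has bounded width. The nine clocks of Theorem~\ref{thm:main}(b) have not been optimized, and it would be interesting to know whether one clock suffices for every set of unbounded width. Finally, our proof guesses phases with silent edges. The border may lie elsewhere for TAs without them.

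\end{document}
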